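\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathcal R}
\newcommand{\tv}{t_{\rm v}}
\newcommand{\Yv}{Y_{\rm v}}

\begin{document}

\title{Sharp limits on $Z$-boson production via $e^+e^-\to\mu^+\mu^-$ in the presence of an arbitrary plane-wave laser field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much a laser can raise the $Z$ resonance in $e^+e^-\to\mu^+\mu^-$ at Born level. The incident particles are dressed to all orders by a periodic plane wave of any polarization, waveform and direction, and the muons are free. The rate is an exact sum of Breit--Wigner terms over photon sidebands, and we prove a sum rule for their weights. At a given peak field strength, this yields the exact maximum of each transverse-helicity rate over all waveforms and beam energies. In the limit of small electron mass, the only maximizer is a circularly polarized wave. The total rate never exceeds its vacuum maximum by more than the factor $1+F/M_Z^3$, where $F$ is an invariant field strength. For unpolarized beams, the gain of first order in $F$ is due entirely to parity violation, and we find its sharp coefficient. We then remove all restrictions on the intensity. If $k_{\max}$ is the highest wave vector in the field and $P$ is the momentum of the pair, the relative gain is at most $\frac{10}{3}(2k_{\max}\cdot P)/M_Z^2$. This is optimal up to the numerical factor, and is below $10^{-10}$ for a Nd:YAG laser at a $Z$ factory.
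\end{abstract}

\maketitle

\section{Introduction}

An intense laser changes the momentum and spin of a charged particle while a collision takes place. For a plane wave these changes can be included to all orders by means of Volkov states \cite{Volkov,Ritus,Review}. It is therefore natural to ask whether a laser can be used to control electroweak production rates. The $Z$ resonance is the simplest test case, since its vacuum line shape is accurately known.

Ouali, Ouhammou, Taj and Manaut \cite{Ouali} studied $e^+e^-\to Z\to\mu^+\mu^-$ in a monochromatic, circularly polarized wave. They found numerically that a Breit--Wigner formula with dressed partial widths agrees with the $S$-matrix calculation. They also found that the cross section, summed over a fixed range of photon numbers, falls by orders of magnitude as the field grows. The vacuum value returns when the sum is extended, as in the Kroll--Watson sum rule \cite{KW}. Other beam geometries were considered in Ref.~\cite{Ouali2}.

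A strong wave can also raise the collision energy \cite{McDonald}. M\"uller, Keitel and M\"uller \cite{Mueller} found that a collinear, circularly polarized wave reproduces the vacuum cross section at the raised energy. For linear polarization they compared their results with a phase average of the vacuum cross section. Mahlin, Villalba-Ch\'avez and M\"uller \cite{Mahlin} examined the same approximation near the muon threshold and showed where it fails. Annihilation into one photon in a pulse was treated in Ref.~\cite{Tang}. The work closest to ours is that of Chen, Lv and Fu \cite{Chen}, who resolved the $Z$ helicities in a collinear, circularly polarized wave. They report a longitudinal fraction approaching one half and a cross section that rises well above the vacuum peak.

Each of these calculations starts from a prescribed waveform. Waveforms have been optimized numerically for vacuum pair creation \cite{Fillion}, but we know of no general limit for resonant annihilation. Such a limit is not obvious. The dressed vertex grows without bound with the field amplitude, and a shaped wave can add the amplitudes from different phases coherently.

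The aim of this paper is to find the largest rate $\R$ that any plane wave can produce. We prove that
\begin{equation}
\frac{\R}{\R_{\max}}\le 1+\min\left\{\frac{F}{M^3},\ \frac{10}{3}\frac{\Omega}{M^2}\right\}.
\label{main}
\end{equation}
Here $\R_{\max}$ is the maximum of the vacuum rate over the beam energy, $F$ is the invariant peak field strength of Eq.~(\ref{F}), and $\Omega=2k_{\max}\cdot P$. We also solve the optimization at fixed $F$ exactly for each transverse helicity. No adiabatic or weak-field approximation is made.

In Sec.~\ref{sec2} we derive the rate and maximize it at fixed field strength. In Sec.~\ref{sec3} we bound it at arbitrary intensity. As in Sec.~II of Ref.~\cite{Ouali}, we keep the $Z$-exchange diagram with a constant width and dress the incident particles. The muons are free, and we neglect their mass. We use $\hbar=c=1$ and the metric $(+,-,-,-)$. The electron has mass $m$ and charge $e$, and $M=91.19$~GeV and $\Gamma=2.495$~GeV are the mass and width of the $Z$.

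\section{Muon pair production via $Z$-boson exchange in a laser field of given strength}
\label{sec2}

\subsection{Theoretical framework}

\subsubsection{Calculation of the rate from the $S$-matrix}

Let $p_1$ and $p_2$ be the electron and positron momenta, with $P=p_1+p_2$ and $s_0=P^2$. We work in their centre-of-mass frame and take $k=\omega(1,0,0,-1)$. The potential $A^\mu$ is transverse, continuously differentiable and $2\pi$-periodic in $\phi=k\cdot X$, where $X$ is the spacetime point. It is otherwise arbitrary, so pulse trains with any repetition time are included. We write $p^+=p^0+p^3$ and $p_\perp=p^1+ip^2$.

Let $\pi_1(\phi)$ and $\pi_2(\phi)$ be the classical kinetic momenta in the wave. The fractions $x_i=k\cdot\pi_i/k\cdot P$ are constant, with $x_1+x_2=1$. Since the charges are opposite, $\pi_{1\perp}=-\pi_{2\perp}=p_{1\perp}-eA_\perp$. We define
\begin{equation}
\tau=\frac{\phi}{2k\cdot P},\qquad
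\zeta(\tau)=\frac{\pi_{1\perp}}{\sqrt{x_1x_2}},\qquad
\bar m=\frac{m}{\sqrt{x_1x_2}} .
\end{equation}
The instantaneous squared collision energy is then
\begin{equation}
s(\tau)=(\pi_1+\pi_2)^2=|\zeta|^2+\bar m^2 .
\end{equation}
A dot will denote $d/d\tau$, and $\av{\cdots}$ the average over a period. If $\varepsilon_0$ is the peak electric field, then
\begin{equation}
F\equiv\max_\tau|\dot\zeta|=\frac{2|e|\varepsilon_0\sqrt{s_0}}{\sqrt{x_1x_2}}
=\frac{2m^3(\chi_1+\chi_2)}{\sqrt{x_1x_2}},
\label{F}
\end{equation}
where $\chi_{1,2}$ are the usual invariant quantum parameters of the two particles \cite{Ritus}.

We use light-front spinors \cite{LB} in the chiral basis, with the left-handed components first:
\begin{equation}
u_\uparrow=\frac{(m,\,0,\,p^+,\,p_\perp)^T}{\sqrt{p^+}},\qquad
u_\downarrow=\frac{(-p_\perp^*,\,p^+,\,0,\,m)^T}{\sqrt{p^+}} .
\end{equation}
The positron spinors $v_a$ and $v_b$ follow from $u_\uparrow$ and $u_\downarrow$ by $m\to-m$. The Volkov prefactor $1+e\slashed k\slashed A/(2k\cdot p)$ produces a free spinor of momentum $\pi$ and leaves $\slashed k u$ unchanged. It therefore replaces $u(p)$ by $u(\pi)$, and the same holds for $v$. The annihilation current becomes
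\begin{equation}
J^\mu=\bar v(\pi_2)\gamma^\mu(g_V-g_A\gamma^5)u(\pi_1)\,
e^{-iP\cdot X+is_0\tau-iS(\tau)},\qquad S(\tau)=\int_0^\tau s\,d\tau' .
\label{J}
\end{equation}
We put $g_{L,R}=g_V\pm g_A$ and $g_-=g_R-g_L$. Up to a common factor, $g_L=\sin^2\theta_W-\frac12$ and $g_R=\sin^2\theta_W$.

Table~\ref{tab1} lists the components of the current. They follow by inserting the spinors into $g_Rv_R^\dagger\sigma^\mu u_R+g_Lv_L^\dagger\bar\sigma^\mu u_L$. The last column uses the Dirac equation, which gives $i\partial\cdot J=-mg_-\bar v\gamma^5u$ times the exponential in Eq.~(\ref{J}).

\begin{table}[h]
\caption{\label{tab1}The dressed current, without the exponential factor of Eq.~(\ref{J}).}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Spinors & $J^1-iJ^2$ & $J^1+iJ^2$ & $k\cdot J/k\cdot P$ & $i\partial\cdot J$\\ \hline
$u_\uparrow,v_a$ & $-2g_Rx_1\zeta^*$ & $2g_Rx_2\zeta$ & $2g_R\sqrt{x_1x_2}$ & $g_-m\bar m$\\
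$u_\downarrow,v_b$ & $2g_Lx_2\zeta^*$ & $-2g_Lx_1\zeta$ & $2g_L\sqrt{x_1x_2}$ & $-g_-m\bar m$\\
$u_\uparrow,v_b$ & $-2\bar m(g_Rx_1+g_Lx_2)$ & $0$ & $0$ & $-g_-m\zeta$\\
$u_\downarrow,v_a$ & $0$ & $2\bar m(g_Rx_2+g_Lx_1)$ & $0$ & $-g_-m\zeta^*$
\end{tabular}
\end{ruledtabular}
\end{table}

Only three functions of $\tau$ occur. We collect them as $\Phi_+=(\zeta^*,\bar m)$, $\Phi_-=(\zeta,\bar m)$ and $\Phi_0=1$, so that $|\Phi_\pm|^2=s$. Their Fourier expansions are
\begin{equation}
\Phi_\lambda e^{-iS}=\sum_n\Phi_{\lambda n}e^{-it_n\tau},\qquad
t_n=\av{s}+2n\,k\cdot P,\qquad w_{\lambda n}=|\Phi_{\lambda n}|^2 .
\label{weights}
\end{equation}
Parseval's identity gives $\sum_nw_{0n}=1$ and $\sum_nw_{\pm n}=\av s$. The $n$th sideband produces a $Z$ of momentum $q_n=P+(t_n-s_0)k/(2k\cdot P)$, with $q_n^2=t_n$. Different sidebands lead to different final momenta and do not interfere.

The states with spin projection $\lambda=\pm1$ on the $z$ axis couple to $(J^1\mp iJ^2)/\sqrt2$. The longitudinal polarization vector is $q_n/\sqrt{t_n}-\sqrt{t_n}\,k/(k\cdot P)$. Squaring the entries of Table~\ref{tab1} and summing over spins and polarizations gives
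\begin{align}
W_n={}&2(g_R^2+g_L^2)\left(c_+w_{+n}+c_-w_{-n}+c_0t_nw_{0n}\right)\nonumber\\
&+m^2\left[g_-^2\,\frac{w_{+n}+w_{-n}}{t_n}+(8g_Rg_L-4g_-^2)\,w_{0n}\right],
\label{W}
\end{align}
where
\begin{equation}
c_+=\frac{g_R^2x_1^2+g_L^2x_2^2}{g_R^2+g_L^2},\qquad
c_-=\frac{g_R^2x_2^2+g_L^2x_1^2}{g_R^2+g_L^2},\qquad c_0=2x_1x_2 .
\end{equation}
These coefficients sum to one. Without the laser, Eq.~(\ref{W}) reduces to the familiar $2(g_R^2+g_L^2)(s-m^2)+12g_Rg_Lm^2$. Its second line is of relative order $m^2/M^2$ in every geometry. We drop that line here and bound it in Sec.~\ref{disc3}. We keep $\bar m$, which can be comparable to $M$ in a collinear collision.

The spin-averaged Volkov currents are $\varrho_i\pi_i^\mu$, where the invariant $\varrho_i$ is the density divided by the energy and is unchanged by the wave. We define $\R$ as the mean number of events per unit four-volume divided by $\varrho_1\varrho_2$. This quantity needs no convention for the flux inside the field. In vacuum, $\R=s\sigma/2$.

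The muon tensor, integrated over phase space, is proportional to $q^\mu q^\nu-q^2g^{\mu\nu}$. Each sideband is therefore weighted by the same function as in vacuum. Counting muon pairs of invariant mass up to $2M$, we write it as
\begin{equation}
K(t)=\frac{t}{D(t)}\quad(0<t\le4M^2),\qquad D(t)=(t-M^2)^2+M^2\Gamma^2,
\end{equation}
with $K=0$ otherwise. The rate for unpolarized beams is
\begin{equation}
\R=\mathcal N\sum_\lambda c_\lambda Y_\lambda,\qquad
Y_\pm=\sum_nw_{\pm n}K(t_n),\qquad Y_0=\sum_nw_{0n}t_nK(t_n).
\label{rate}
\end{equation}
The constant $\mathcal N=6\pi\Gamma_{ee}\Gamma_{\mu\mu}/M^2$ is fixed by the vacuum cross section $\sigma=12\pi s\Gamma_{ee}\Gamma_{\mu\mu}/[M^2D(s)]$. Equation~(\ref{rate}) is the form that the Breit--Wigner formula takes in an arbitrary wave.

In vacuum $Y_\lambda=sK(s)$. On the support of $K$ we have the identity
\begin{equation}
\frac{\Yv}{K(t)}=t+\frac{M^2}{\Gamma^2}\frac{(t-\tv)^2}{t},\qquad
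\tv=M^2+\Gamma^2,\qquad \Yv=\frac{\tv}{\Gamma^2}.
\label{vac}
\end{equation}
Thus $tK(t)$ has its maximum $\Yv$ at $t=\tv$, and $\R_{\max}=\mathcal N\Yv$. Because the $w_{0n}$ sum to one, every wave satisfies
\begin{equation}
Y_0\le\Yv .
\label{long}
\end{equation}
This argument fails for $Y_\pm$, since the total weight $\av s$ grows with the intensity.

\subsubsection{Breit--Wigner sums over the sidebands}

Consider a Lorentzian with real centre $t_c$ and half-width $\delta>0$,
\begin{equation}
L(t)=\frac{\delta^2}{(t-t_c)^2+\delta^2}.
\end{equation}
Let $\Phi$ stand for $\Phi_+$ or $\Phi_-$. We estimate $\sum_nw_nL(t_n)$ with a trial function, in the manner of the Thomson variational principle. For a constant $y>0$, put $\beta=1/(s+y)$ and
\begin{equation}
b=\beta\Phi e^{-iS},\qquad
h=\left[(y+t_c)\beta\Phi-i\frac{d}{d\tau}(\beta\Phi)\right]e^{-iS}.
\end{equation}
Differentiation shows that $\Phi e^{-iS}=(i\partial_\tau-t_c)b+h$. The Fourier coefficients therefore satisfy $\Phi_n=(t_n-t_c)b_n+h_n$. The Cauchy--Schwarz inequality gives $w_nL(t_n)\le\delta^2|b_n|^2+|h_n|^2$.

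Using $\dot s=2\,{\rm Re}\,\Phi^\dagger\dot\Phi$ and $|\dot\Phi|=|\dot\zeta|$, we also have
\begin{equation}
\left|\beta\dot\Phi-\beta^2\dot s\,\Phi\right|^2=\beta^2|\dot\zeta|^2-y\beta^4\dot s^2\le\beta^2|\dot\zeta|^2 .
\label{contr}
\end{equation}
We expand $|h|^2$, sum over $n$ and apply Parseval's identity. The result is
\begin{equation}
\sum_nw_{\pm n}L(t_n)\le
\av{\frac{[\delta^2+(y+t_c)^2]\,s+2(y+t_c)\,\ell_\pm+|\dot\zeta|^2}{(s+y)^2}},
\label{basic}
\end{equation}
where $\ell_\pm={\rm Im}\,\Phi_\pm^\dagger\dot\Phi_\pm=\mp\,{\rm Im}\,\zeta^*\dot\zeta$.

Now let $F>0$, take any $r>0$, and choose
\begin{equation}
y=-t_c=r^2+F/r,\qquad \delta^2=2rF .
\end{equation}
After division by $\delta^2$, the right-hand side of Eq.~(\ref{basic}) is at most
\begin{equation}
\max_s\frac{s+F/(2r)}{(s+y)^2}=\frac{r}{2(2r^3+F)},
\end{equation}
the maximum being at $s=r^2$. We obtain the sum rule
\begin{equation}
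\sum_n\frac{w_{\pm n}}{B_r(t_n)}\le1,\qquad
B_r(t)=\frac{r\left[(t+r^2+F/r)^2+2rF\right]}{2(2r^3+F)} .
\label{sumrule}
\end{equation}
It contains neither $M$ nor $\Gamma$ and holds for every waveform.

\subsubsection{Maximum of the rate}

The map $r\mapsto r^2-F/r$ increases from $-\infty$ to $\infty$ on $r>0$. Let $r_F(t)$ be its inverse, and define
\begin{equation}
Y(F)=\max_{r>0}\,r^2K\!\left(r^2-\frac Fr\right)=\max_t\,r_F(t)^2K(t).
\label{YF}
\end{equation}
For $t>0$, the ratio $r_F^2/t=1+F/(tr_F)$ exceeds one and is decreasing. The function $tK$ decreases for $t>\tv$, and $r_F^2K\to0$ as $t\to0$. Hence $Y(F)>\Yv$, and the maximum is reached at some $t_*\in(0,\tv]$. Put $r_*=r_F(t_*)$.

Since $t_*$ is an interior maximum, $Y(F)/K$ is tangent to $r_F^2$ at $t_*$. The parabola $B_{r_*}$ is tangent to it there as well: both have the value $r_*^2$ and the slope $2r_*^3/(2r_*^3+F)$. With $1/K=t-2M^2+M^2\tv/t$, we find the exact difference
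\begin{equation}
\frac{Y(F)}{K(t)}-B_{r_*}(t)=(t-t_*)^2
\left[\frac{Y(F)M^2\tv}{t_*^2\,t}-\frac{r_*}{2(2r_*^3+F)}\right].
\label{tangent}
\end{equation}
The first term in the bracket exceeds $M^2\tv/(\Gamma^2t_*t)$, and the second is below $1/(4t_*)$. The bracket is thus positive for $0<t\le4M^4/\Gamma^2$, which contains the support of $K$.

It follows that $K\le Y(F)/B_{r_*}$ on the whole real line, with equality only at $t_*$. The sum rule (\ref{sumrule}) now gives
\begin{equation}
Y_\pm\le Y(F).
\label{opt}
\end{equation}

Equality requires all the weight to lie at $t_*$, so that $\Phi e^{-iS}$ is a constant vector times $e^{-it_*\tau}$. Then $s$ is constant, and $sK(t_*)=Y(F)$ forces $s=r_*^2$. Consequently $\Phi$ is proportional to $e^{i(s-t_*)\tau}=e^{iF\tau/r_*}$. Its second component is the constant $\bar m$, which must therefore vanish. We are left with
\begin{equation}
\bar m=0,\qquad \zeta=r_*\,e^{\mp iF\tau/r_*+i\theta_0}\quad\text{for }\lambda=\pm1,
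\label{CP}
\end{equation}
with a constant phase $\theta_0$. Conversely, this field has a single line of weight $r_*^2$ at $t_*$, so it attains Eq.~(\ref{opt}). For $0<\bar m<r_*$, the same field with $|\zeta|^2=r_*^2-\bar m^2$ gives at least $(1-\bar m^2/r_*^2)Y(F)$.

A simple estimate of $Y(F)$ follows from $r_F^2\le t+F/\sqrt t$ and
\begin{equation}
\frac{\sqrt t}{D}=\left(\frac{t^2}{D}\right)^{1/4}D^{-3/4}
\le\frac{\Yv^{1/4}}{(M\Gamma)^{3/2}}\le\frac{\Yv}{M^3}.
\end{equation}
Together they give
\begin{equation}
Y(F)\le\Yv\left(1+F/M^3\right).
\label{simple}
\end{equation}

The two transverse helicities are favoured by opposite senses of rotation, so their sum obeys a stronger bound in weak fields. For $t\le4M^2$, Eq.~(\ref{vac}) implies $\Yv/K\ge t+(t-\tv)^2/(4\Gamma^2)$. This is the statement
\begin{equation}
K(t)\le\frac{\Yv}{M^2}L(t),\qquad t_c=M^2-\Gamma^2,\qquad\delta=2M\Gamma .
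\label{major}
\end{equation}
Equation~(\ref{basic}) with $y=\tv$ then gives
\begin{equation}
\frac{Y_\pm}{\Yv}\le\av{\frac{4\tv s+4\ell_\pm+|\dot\zeta|^2/M^2}{(s+\tv)^2}} .
\label{local}
\end{equation}

We introduce
\begin{equation}
f=\frac{F}{\tv^{3/2}},\qquad \nu=\frac{s-\tv}{s+\tv},\qquad
\Delta=|c_+-c_-|=A_e|x_1-x_2|,
\end{equation}
where $A_e=(g_L^2-g_R^2)/(g_L^2+g_R^2)\simeq0.15$. Then $4\tv s/(s+\tv)^2=1-\nu^2$. Since $|\ell_\pm|\le F\sqrt s$, we also have
\begin{equation}
\frac{4|\ell_\pm|}{(s+\tv)^2}\le f(1-\nu)\sqrt{1-\nu^2}\le f(1+|\nu|).
\end{equation}
We add the helicities, using $\ell_+=-\ell_-$ and Eq.~(\ref{long}):
\begin{equation}
\frac{\R}{\R_{\max}}\le1+\Delta f+\av{\Delta f|\nu|-(c_++c_-)\nu^2}+\frac{\tv}{M^2}f^2
\le1+\Delta f+2f^2 .
\label{unpol}
\end{equation}
The last step completes the square in $|\nu|$ and uses $\Delta\le c_++c_-\le1$.

To test the linear term, take $\bar m=0$ and $\zeta=\sqrt{\tv}\,e^{\pm iF\tau/\sqrt{\tv}}$. The longitudinal line lies at $\tv$, and the transverse lines lie at $\tv(1\pm f)$. Because $K'(\tv)=-K(\tv)/\tv$, one of the two senses of rotation gives $\R/\R_{\max}=1+\Delta f+O(f^2M^2/\Gamma^2)$.

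\subsection{Results and discussion}

Equations~(\ref{long}) and (\ref{opt})--(\ref{unpol}) prove the following statement about the rate (\ref{rate}).

\begin{theorem}
For every periodic plane wave of peak strength $F>0$, and for all beam energies and directions, $Y_0\le\Yv$ and $Y_\pm\le Y(F)$. The second bound is attained exactly by the configurations (\ref{CP}). The total rate satisfies
\begin{equation}
\frac{\R}{\R_{\max}}\le1+\min\left\{\frac{F}{M^3},\ A_e|x_1-x_2|\,f+2f^2\right\},
\end{equation}
and for $\bar m\to0$ the coefficient of $f$ cannot be lowered.
\end{theorem}

The optimal configuration is a pair moving along the axis of a circularly polarized wave. The wave holds the collision energy slightly above the resonance, where the vertex is larger, and the pair returns to resonance by emitting one photon into the wave. The gain is a quantum effect, since a phase average of the vacuum rate can never exceed $\R_{\max}$. Moreover, $Y(F)\ge F^{2/3}/\Gamma^2$, so some restriction on the field is needed for any bound. The cut on the pair mass plays little role: Eq.~(\ref{tangent}) shows that $Y(F)$ remains the maximum if the cut is raised to $2M^2/\Gamma\simeq6.7$~TeV.

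For $\sqrt{s_0}=M$ and a laser perpendicular to the beams, Eq.~(\ref{F}) gives
\begin{equation}
F/M^3\simeq1.3\times10^{-10}\,\varepsilon_0/\varepsilon_{\rm cr},\qquad
\varepsilon_{\rm cr}=m^2/|e|\simeq1.3\times10^{16}\ {\rm V/cm}.
\end{equation}
This is about $10^{-12}$ at the strongest field considered in Ref.~\cite{Ouali}, $10^{14}$~V/cm. In this geometry $x_1=x_2$, so even the linear term is absent from the total rate. For any other direction, $x_1x_2\ge m^2/s_0$ gives $F/M^3\lesssim1.1\times10^{-5}\,\varepsilon_0/\varepsilon_{\rm cr}$.

We next compare with the circularly polarized wave of Ref.~\cite{Ouali}, for which $\zeta=\zeta_0+\alpha e^{i\phi}$ with $\zeta_0,\alpha\ge0$. Equation~(\ref{weights}) gives
\begin{equation}
w_{0n}=J_n^2(z),\qquad
w_{\pm n}=\left[\zeta_0J_n(z)+\alpha J_{n\mp1}(z)\right]^2+\bar m^2J_n^2(z),\qquad
z=\frac{\zeta_0\alpha}{k\cdot P}.
\end{equation}
For perpendicular incidence at $\sqrt{s_0}=M$, one has $z=2|e|\varepsilon_0/\omega^2$. The occupied sidebands lie within about $4M|e|\varepsilon_0/\omega$ of $s_0$. A single Breit--Wigner denominator can thus be taken out of the sum when $|e|\varepsilon_0/\omega\ll\Gamma$, and the full sum is then close to the vacuum rate.

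Keeping only $|n|\le n_0<z$ multiplies that rate by approximately $(2/\pi)\arcsin[(n_0+\frac12)/z]$. Take $\omega=0.117$~eV and the vacuum value $1.977$~nb. This estimate gives $0.968$~nb for $\varepsilon_0=10^5$~V/cm and $n_0=200$, and $0.0220$~nb for $\varepsilon_0=10^6$~V/cm and $n_0=50$. Table~I of Ref.~\cite{Ouali} lists $0.969$ and $0.0219$~nb. The reduction shown there is therefore the effect of omitted sidebands. A claimed large laser effect on muon decay likewise did not survive reanalysis \cite{NF,Dicus}.

In the collinear geometry $\zeta_0=0$ and $s=m^2(1+\xi^2)/(x_1x_2)$, where $\xi=|e|\varepsilon_0/(m\omega)$. For $k\cdot P\ll M\Gamma$, Eq.~(\ref{rate}) gives the vacuum rate at this value of $s$, as found for other processes in Ref.~\cite{Mueller}. On resonance the longitudinal fraction is $c_0=2m^2(1+\xi^2)/M^2$. It reaches the limiting value $1/2$ of Ref.~\cite{Chen} at $x_1=x_2$. Equation~(\ref{long}) shows that no waveform can raise the longitudinal rate above $\R_{\max}/2$.

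The quasi-momentum flux used in Ref.~\cite{Chen} equals $M^2|x_1-x_2|/2$ and vanishes at $x_1=x_2$. A cross section normalized to it can grow there while the number of events does not. We do not reproduce the plateau at about twice the vacuum cross section reported for $10\lesssim\xi\lesssim10^4$. In that range the flux is within $1\%$ of $M^2/2$, and our bounds exclude such a factor. They also hold for the inclusive line shape used there, as shown in Sec.~\ref{disc3}.

\section{$Z$-boson production in a laser field of arbitrary intensity}
\label{sec3}

\subsection{Theoretical framework}

The bounds of Sec.~\ref{sec2} weaken as $F$ grows. We now allow any intensity and assume only that the wave contains no harmonic above $k_{\max}=Nk$. We put $\Omega=2k_{\max}\cdot P$, so that the period in $\tau$ is $T=2\pi N/\Omega$. The integer $N$ can be arbitrarily large at fixed $\Omega$. Such a wave may oscillate locally much faster than its highest frequency, so $|\dot\zeta|$ is not controlled even while the pair is on resonance. What remains limited is the number of oscillations.

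\subsubsection{Number of oscillations of the relative momentum}

Write $\zeta=\rho e^{i\theta}$. It is a trigonometric polynomial of degree at most $N$, which we may assume is not identically zero. We use a Crofton-type count, of the kind familiar from Spijker's lemma \cite{WT}.

For $\varphi\in[0,\pi)$, the function ${\rm Im}(e^{-i\varphi}\zeta)$ is a real trigonometric polynomial of degree at most $N$. It vanishes identically for at most one $\varphi$, and otherwise has at most $2N$ zeros per period. Away from the finitely many zeros of $\zeta$, the total variation of $\theta$ is the integral over $\varphi$ of the number of solutions of $\theta=\varphi$ modulo $\pi$. It is therefore at most $2\pi N$, that is,
\begin{equation}
\av{|\dot\theta|}\le\Omega .
\label{wind}
\end{equation}
Similarly, $\rho^2$ has degree at most $2N$. Unless it is constant, its derivative has at most $4N$ zeros per period. A period thus consists of at most $4N$ arcs on which $\rho$ is monotone.

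Since $|\ell_\pm|=\rho^2|\dot\theta|$ and $4\rho^2/(s+\tv)^2\le1/\tv$, Eqs.~(\ref{local}) and (\ref{wind}) give at once
\begin{equation}
\frac{Y_\pm}{\Yv}\le1+\frac{\Omega}{\tv}+2f^2 .
\label{band1}
\end{equation}
It remains to remove the term $f^2$.

\subsubsection{Breit--Wigner sum at arbitrary intensity}

Let $L$ be any Lorentzian with $t_c\ge0$, and define
\begin{equation}
\Lambda=\sqrt{t_c^2+\delta^2},\qquad
R=\max_t\,tL(t)=\frac{\Lambda+t_c}{2},\qquad \eta=1+\frac{2\delta}{\Lambda}.
\end{equation}
The operator $H=i\partial_\tau+s-t_c$ is self-adjoint on periodic functions. Its eigenfunctions are $e^{iS-it_n\tau}$, with eigenvalues $t_n-t_c$. For $\Phi=\Phi_\pm$, introduce the smooth periodic vectors
\begin{equation}
U=\delta^2(H^2+\delta^2)^{-1}\Phi,\qquad V=HU .
\end{equation}
The sum $I=\sum_nw_{\pm n}L(t_n)$ equals both $\av{U^\dagger\Phi}$ and $\av{|U|^2+|V|^2/\delta^2}$. Hence
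\begin{equation}
I=\av{2\,{\rm Re}\,U^\dagger\Phi-|U|^2-|V|^2/\delta^2}.
\label{I}
\end{equation}
The definition of $V$ can be written as $\dot U=-iV+i(s-t_c)U$. In particular, $\bigl|d|U|/d\tau\bigr|\le|V|$.

We add a total derivative to Eq.~(\ref{I}), following the storage-function method of control theory \cite{Willems}. The constant $y$ of Sec.~\ref{sec2} is replaced by a scale that grows when $U$ is large:
\begin{equation}
l=\max\left\{\sqrt\Lambda,\ |U|/\eta\right\},\qquad
\beta=\frac1{s+l^2},\qquad G=2\beta\,{\rm Im}\,U^\dagger\Phi .
\end{equation}
The function $G$ is periodic and Lipschitz, so $\langle\dot G\rangle=0$. Adding $\dot G$ inside the average in Eq.~(\ref{I}) gives
\begin{align}
I=\Big\langle\,&2\beta(l^2+t_c)\,{\rm Re}\,U^\dagger\Phi-|U|^2
+2\beta\,{\rm Re}\,V^\dagger\Phi-|V|^2/\delta^2\nonumber\\
&+2\,{\rm Im}\,U^\dagger\bigl(\beta\dot\Phi-\beta^2\dot s\,\Phi\bigr)
-4\beta^2l\dot l\;{\rm Im}\,U^\dagger\Phi\,\Big\rangle .
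\label{I2}
\end{align}

We estimate the terms using $2\beta|\Phi|\le1/l$, $\beta\le1/l^2$ and $|U|\le\eta l$. The last term is at most $2\eta|\dot l|/l$. For the preceding one, Eq.~(\ref{contr}) applies pointwise with $y=l^2$. Together with $|\dot\zeta|\le\rho|\dot\theta|+|\dot\rho|$ and $s\ge\rho^2$, it bounds that term by
\begin{equation}
2\eta l\,\frac{\rho|\dot\theta|+|\dot\rho|}{\rho^2+l^2}
\le\eta|\dot\theta|+2\eta\frac{l|\dot\rho|}{\rho^2+l^2}.
\end{equation}
The angular part averages to at most $\eta\Omega$, by Eq.~(\ref{wind}). For the radial part we use
\begin{equation}
\frac{l\dot\rho}{\rho^2+l^2}=\frac{d}{d\tau}\arctan\frac\rho l+\frac{\rho\dot l}{\rho^2+l^2}.
\end{equation}
On each monotone arc $\dot\rho$ has a fixed sign, and the net change of the arctangent is at most $\pi/2$ in magnitude. There are at most $4N$ arcs, so
\begin{equation}
\av{\frac{l|\dot\rho|}{\rho^2+l^2}}\le\frac{4N}{T}\frac\pi2+\av{\frac{|\dot l|}{2l}}
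=\Omega+\av{\frac{|\dot l|}{2l}} .
\end{equation}
Collecting these estimates, we find $I\le3\eta\Omega+\av\Xi$, where
\begin{equation}
\Xi=\frac{l^2+t_c}{l}|U|-|U|^2+\frac{|V|+3\eta|\dot l|}{l}-\frac{|V|^2}{\delta^2}.
\end{equation}

There are two cases. Where $|U|\le\eta\sqrt\Lambda$, we have $l=\sqrt\Lambda$ and, almost everywhere, $\dot l=0$. Maximizing over $|U|$ and $|V|$ gives
\begin{equation}
\Xi\le\frac{(\Lambda+t_c)^2+\delta^2}{4\Lambda}=R .
\end{equation}
Elsewhere $|U|=\eta l$, $l^2>\Lambda$ and $\eta|\dot l|\le|V|$. Maximizing over $|V|$ gives
\begin{equation}
\Xi\le-\eta(\eta-1)l^2+\eta t_c+\frac{4\delta^2}{l^2}
\le t_c-(\eta-1)(\Lambda-t_c)\le R .
\end{equation}
The middle step replaces $l^2$ by $\Lambda$ and uses $4\delta^2=(\eta-1)^2\Lambda^2$. We have proved that, at any intensity,
\begin{equation}
\sum_nw_{\pm n}L(t_n)\le R+3\left(1+\frac{2\delta}{\Lambda}\right)\Omega .
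\label{band2}
\end{equation}

For the Lorentzian of Eq.~(\ref{major}), $\Lambda=\tv$, $R=M^2$ and $3\eta\le3(1+4\Gamma/M)<10/3$. Therefore
\begin{equation}
\frac{Y_\pm}{\Yv}\le1+\frac{10}{3}\frac{\Omega}{M^2}.
\label{band3}
\end{equation}
In the other direction, take $\bar m=0$ and $\zeta=\sqrt{\tv+\Omega}\,e^{\mp i\Omega\tau}$. The helicity $\pm1$ then has a single line of weight $\tv+\Omega$ at $\tv$, so $Y_\pm/\Yv=1+\Omega/\tv$.

\subsection{Results and discussion}
\label{disc3}

Equations~(\ref{long}), (\ref{band1}) and (\ref{band3}) give the second main result.

\begin{theorem}
Let a periodic plane wave contain no wave vector above $k_{\max}$, and let $\Omega=2k_{\max}\cdot P$. For any intensity, polarization and waveform, and for all beam energies and directions,
\begin{equation}
\frac{\R}{\R_{\max}}\le1+\min\left\{\frac{10}{3}\frac{\Omega}{M^2},\ \frac{\Omega}{\tv}+2f^2\right\}.
\end{equation}
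The same bound holds for $Y_\pm/\Yv$. For $\bar m=0$, a circularly polarized wave gives $Y_\pm/\Yv=1+\Omega/\tv$.
\end{theorem}

Together the two theorems prove Eq.~(\ref{main}). For each transverse helicity, the largest gain is known asymptotically when $f^2\ll\Omega/M^2$, and to within a factor of about $3.3$ at all intensities. We do not know whether the coefficient $10/3$ can be reduced to one in general.

Table~\ref{tab2} evaluates the bound for the three lasers of Ref.~\cite{Ouali} and for x rays. At a $Z$ factory, doubling the peak rate would require both $F\ge M^3$ and photons of at least $0.15M\simeq14$~GeV.

\begin{table}[h]
\caption{\label{tab2}Limit on $\R/\R_{\max}-1$ at any intensity, for $\sqrt{s_0}=M$ and $\Omega=2\omega_{\max}M$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Source & $\omega_{\max}$ (eV) & $10\Omega/(3M^2)$\\ \hline
CO$_2$ & $0.117$ & $8.6\times10^{-12}$\\
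Nd:YAG & $1.17$ & $8.6\times10^{-11}$\\
He--Ne & $2$ & $1.5\times10^{-10}$\\
X rays & $10^4$ & $7.3\times10^{-7}$
\end{tabular}
\end{ruledtabular}
\end{table}

Equation~(\ref{main}) also holds for inclusive $Z$ production with the constant-width line shape of Ref.~\cite{Chen}. In that case $K=1/D(t)$ for all $t>0$, and $\Yv=\max_t t/D\ge1/\Gamma^2$. The maximizer in Eq.~(\ref{YF}) now has $t_*>M^2$, so $r_*>M$. The first term in the bracket of Eq.~(\ref{tangent}) becomes $Y(F)\ge1/\Gamma^2$, while the second is below $1/(4M^2)$. Thus Eqs.~(\ref{opt}) and (\ref{CP}) hold without a cut, and
\begin{equation}
Y(F)=\frac{t_*+F/r_*}{D(t_*)}\le\Yv+\frac{F}{M^3\Gamma^2}\le\Yv\left(1+\frac F{M^3}\right).
\end{equation}
The bound (\ref{band3}) follows from Eq.~(\ref{band2}) with $t_c=M^2$ and $\delta=M\Gamma$.

The inclusive bound controls the mass term dropped from Eq.~(\ref{W}). The coefficient of $w_{0n}$ in that term is negative, because $g_Rg_L<0$. The remainder adds at most $\mathcal Nm^2\sum_n(w_{+n}+w_{-n})/D(t_n)$ to the muon-pair rate. Since $\max_t t/D\le\tv/(M^2\Gamma^2)$, restoring it multiplies the right-hand side of Eq.~(\ref{main}) by at most $1+2m^2/M^2\simeq1+6\times10^{-11}$.

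These results concern the dressing of the incident particles at Born level. They do not include photon exchange, radiation by the beams, a field dependence of the $Z$ width, or the dressing of the muons considered in Sec.~III of Ref.~\cite{Ouali}. Some of these effects may exceed the very small margins in Table~\ref{tab2}. For decays into neutrinos, which obey the same formulas, neither photon exchange nor final-state dressing arises.

\section{Conclusion}

We have written the laser-assisted rate of $e^+e^-\to Z\to\mu^+\mu^-$ as an exact Breit--Wigner sum for any periodic plane wave and derived a sum rule for the sideband weights. At fixed peak field strength, the sum rule gives the exact maximum of each transverse-helicity rate and identifies circular polarization as the only optimal waveform. The first-order gain for unpolarized beams has the sharp coefficient $A_e|x_1-x_2|$. At fixed highest frequency, the gain is of order $k_{\max}\cdot P/M^2$ at most, however intense the wave. Dressing the beams with an optical laser can therefore move or broaden the $Z$ resonance and redistribute its helicities, but it cannot appreciably raise the peak rate.

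\end{document}
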